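\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\i{\sqrt{-1}}
\def\Tr{\mathrm{tr}}
\def\rk{\mathrm{rk}}
\def\Todd{\mathrm{Todd}}
\def\Id{\mathrm{Id}}
\def\End{\mathrm{End}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A note on Gieseker stable bundles without almost Hermitian-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider whether Leung's existence theorem for almost Hermitian-Einstein metrics extends to Gieseker stable bundles whose Jordan-H\"older filtration is singular. We show that it does not, by giving a Gieseker stable bundle of rank $3$ on a Fano fourfold for which, at every large level, Leung's equation has no $Z$-positive solution. No bound on the curvature is assumed.
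\end{abstract}

\section{Introduction}

Every Mumford stable vector bundle carries a Hermitian-Einstein metric \cite{D,UY}. This note is about the corresponding statement for Gieseker stability, the weaker notion used to construct projective moduli spaces. The natural expectation is that a Gieseker stable bundle carries a metric for which the Riemann-Roch integrand, after a large twist, is constant.

This equation was introduced by N.C.\ Leung \cite{L}. For a bundle $E$ over a polarised manifold $(X,L)$ of dimension $n$, with K\"ahler form $\omega\in c_1(L)$, it asks for a hermitian metric $H$ whose curvature $\Theta_H$ satisfies
\begin{equation}\label{aHE}
\left[e^{\Theta_H+k\omega}\wedge\Todd\right]^{(n,n)}=\kappa_k\,\omega^n\,\Id_E,\qquad \kappa_k=\frac{\chi(E\otimes L^k)}{\rk(E)\int_X\omega^n}.
\end{equation}
Leung showed that a Gieseker stable bundle has solutions for all $k\gg0$, with uniformly bounded curvature, provided that the quotients in its Jordan-H\"older filtration for Mumford stability are locally free. R.\ Dervan, J.B.\ McCarthy and L.M.\ Sektnan \cite{DMS} gave a new and detailed proof, valid for a large class of \emph{$Z$-critical} equations, under the same hypothesis. R.\ Delloque \cite{De} has since proved a local correspondence for general polynomial equations in the curvature, and further examples of asymptotically stable bundles are given by L.\ Lara and H.\ S\'a Earp \cite{LS}.

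When the filtration is singular the curvature is expected to blow up as $k$ grows, and one needs a condition that replaces boundedness. The standard one is \emph{$Z$-positivity}, also called the subsolution condition, which goes back to V.\ Pingali \cite{P} and to \cite{DMS}. It makes the equation elliptic, and it holds for any metric whose curvature is at most a small multiple of $k$. This leaves the following question:
\begin{quote}
Does every Gieseker stable bundle admit a $Z$-positive solution of \eqref{aHE} for all $k\gg0$?
\end{quote}
A positive answer would be the large volume form, for this equation, of the existence half of the correspondence proposed in \cite[Conjecture 1.6]{DMS} and refined by J.\ Keller and C.\ Scarpa \cite{KS}. As far as we know the question has remained open. We answer it in the negative. \smallskip

To describe the bundles, write $[z:w]$ for a point of $\PP^4$, where $z\in\CC^3$ and $w\in\CC^2$. Let $X$ be the blowup of $\PP^4$ along the plane $\{w=0\}$, with exceptional divisor $D$. Let $\OO(i,j)$ be the product of the pullbacks of $\OO_{\PP^4}(i)$ and $\OO_{\PP^1}(j)$, where $X\to\PP^1$ is given by $[w]$. Then $K_X^{-1}=\OO(4,1)$ and $L:=\OO(1,1)$ are ample, and $D$ is cut out by a section $s_D$ of $\OO(1,-1)$. Define a rank $3$ bundle $E_0$ by
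\begin{equation}\label{defE}
0\to\OO(-1,0)\xrightarrow{\ (z,\,s_D^2)\ }\OO^{\oplus3}\oplus\OO(1,-2)\to E_0\to0 .
\end{equation}
It contains $F_0=\OO(1,-2)$ as a saturated subsheaf, and $E_0/F_0$ fails to be locally free along the line $\Sigma=\{z=0\}$. For $\ell\in\mathbb Z$ put $E_\ell=E_0\otimes\OO(0,\ell)$ and $F_\ell=F_0\otimes\OO(0,\ell)$. The group $K=\mathrm U(3)\times\mathrm U(2)$ acts on all of these. Let $\omega\in c_1(L)$ be any $K$-invariant K\"ahler form, and $\Todd$ any $K$-invariant representative of the Todd class, for instance the harmonic one.

\begin{theorem}\label{thm:main}
The bundle $E_1$ is Gieseker stable with respect to $L$, but for all sufficiently large $k$ the equation \eqref{aHE} has no $Z$-positive solution on $E_1$.
\end{theorem}

\begin{theorem}\label{thm:obstruction}
For each $\ell$ there are $c>0$ and $k_0$ with the following property. If $k\ge k_0$ and \eqref{aHE} has a $Z$-positive solution on $E_\ell$, then
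\[
\delta_\ell(k):=\frac{\chi(E_\ell\otimes L^k)}{3}-\chi(F_\ell\otimes L^k)\ \ge\ c\,k^{3/2}.
\]
\end{theorem}

Gieseker stability only asks that $\delta_\ell(k)$ be eventually positive, and it turns out that $\delta_1(k)=2(k+2)/3$. We stress that the solutions in these theorems are not assumed to be $K$-invariant.

The idea behind the example is due to J.\ Keller and J.\ Ross \cite{KR}. They take a non-split extension of bundles of equal slope, so that two stability conditions which agree to leading order are decided by different lower order terms. They then twist by a line bundle until the extension is Gieseker stable and fails the other condition. For them the other condition is K-semistability of $\PP(E)$, and Leung's metrics are the tool that exploits Gieseker stability. Here we use the same device against Leung's equation itself.

What is new is the obstruction, which comes from the singularity in codimension three. A small value of $\delta_\ell(k)$ forces a solution to be close to the split metric on $F_\ell\oplus E_\ell/F_\ell$, so its curvature must concentrate along $\Sigma$. But $Z$-positivity prevents concentration below the length scale $k^{-1/2}$, and outside this scale the extension can only decay at a fixed rate. To make this precise we reduce \eqref{aHE} to ordinary differential equations, in the manner of the Calabi ansatz \cite{C}. For other symmetry reductions of equations of this type see \cite{P,CZ}.

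There are similar examples in every dimension $n\ge4$ (Corollary \ref{cor}). We make no claim about dimensions two and three, about K\"ahler forms that are not invariant, or about solutions that are not $Z$-positive. \smallskip

\noindent{\bf Conventions}: We write $\Theta_H=\frac{\i}{2\pi}F_H$ for the normalised Chern curvature, and $dd^c=\frac{\i}{2\pi}\partial\bar\partial$. The form $\Todd=1+\Todd_1+\cdots$ is real and closed, with $\Todd_j$ of type $(j,j)$. Wedge signs are often omitted.

\section{Preliminaries}

A torsion free sheaf $E$ on $(X,L)$ is \emph{Gieseker stable} if every non-zero proper subsheaf $F$ satisfies $\chi(F\otimes L^k)/\rk(F)<\chi(E\otimes L^k)/\rk(E)$ for $k\gg0$. It is \emph{Gieseker semistable} if the weak inequality holds, and \emph{simple} if its only endomorphisms are scalars. We use two facts from \cite[Theorem 1.3.4 and Lemma 1.5.5]{HL}. A sheaf that is not Gieseker semistable has a unique maximal destabilising subsheaf. A Gieseker semistable sheaf has a unique maximal subsheaf, the \emph{socle}, that is a direct sum of stable sheaves with the same normalised Hilbert polynomial. Both of these subsheaves are non-zero and saturated.

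\subsection{Positivity}

\begin{definition}
A hermitian metric on $E$ with curvature $\Theta$ is \emph{$Z$-positive} at level $k$ if, at each point, every non-zero $\End(E)$-valued $(1,0)$-covector $\zeta$ satisfies
\begin{equation}\label{Zpos}
\int_0^1\left[\i\,\Tr\left(\zeta\, e^{s\Theta}\,\zeta^*\, e^{(1-s)\Theta}\right)e^{k\omega}\,\Todd\right]^{(n,n)}ds>0.
\end{equation}
\end{definition}

Expanding the exponentials gives the condition of \cite{DMS,KS}. The leading term in $k$ is a positive multiple of $k^{n-1}|\zeta|^2\omega^n$. Hence there is an $\epsilon>0$ such that, for large $k$, any metric with $|\Theta|_\omega\le\epsilon k$ is $Z$-positive. In particular this applies to any fixed metric, and to the solutions found by Leung.

\begin{remark}
In the notation of \cite{DMS}, take the stability vector $\rho_n=\i/n!$ and $\rho_d=-1/d!$ for $d<n$, and let the unipotent class be the Todd class. Then the $Z_k$-critical equation is \eqref{aHE}, and asymptotic $Z$-stability is Gieseker stability. So Theorem \ref{thm:main} gives a simple, asymptotically $Z$-stable bundle that has subsolutions for all large $k$, but no $Z_k$-critical subsolution.
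\end{remark}

\subsection{Symmetry of solutions}

The next lemma follows from the infinitesimal rigidity of positive solutions, for which see \cite{P} and \cite[Corollary 2.7]{DNST}. We include the short argument.

\begin{lemma}\label{symmetry}
Suppose that a compact connected Lie group acts holomorphically on a simple bundle $E\to X$, preserving $\omega$ and $\Todd$. Then every $Z$-positive solution $H$ of \eqref{aHE} is invariant.
\end{lemma}
\begin{proof}
Pull $H$ back along a one parameter subgroup, and let $u=H^{-1}\dot H$ be the derivative at the identity. Then $u$ is hermitian and $\dot\Theta=\frac{\i}{2\pi}\bar\partial\partial_Hu$. All these pullbacks are solutions, so
\[
\int_0^1\left[e^{s\Theta}\,\dot\Theta\, e^{(1-s)\Theta}e^{k\omega}\,\Todd\right]^{(n,n)}ds=0.
\]
Multiply by $u$, take the trace and integrate by parts, using $\bar\partial\Theta=0$. We find that the left hand side of \eqref{Zpos}, with $\zeta=\partial_Hu$, has integral zero. Thus $\partial_Hu=0$, and so $\bar\partial u=0$. As $E$ is simple $u$ is a constant. The subgroup therefore rescales $H$ exponentially, and compactness forces $u=0$.
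\end{proof}

\section{Reduction to ordinary differential equations}

From now on $X$ and $E_\ell$ are as in the introduction. The sequence \eqref{defE} is equivariant for $\mathrm{GL}_3\times\mathrm{GL}_2$, and $E_0$ is locally free because $z$ and $s_D$ have no common zero. Over $X\setminus D$ we identify $E_0$ with $\OO^{\oplus3}$. Near $D$, in local trivialisations, $E_0$ is generated by $\OO^{\oplus3}$ together with the generator $z/s_D^2$ of $F_0$.

\begin{lemma}\label{simple}
The bundles $E_\ell$ are simple.
\end{lemma}
\begin{proof}
As $X\setminus D$ is the complement of a plane in $\PP^4$, an endomorphism of $E_0$ is given there by a constant matrix $\phi$. It extends over $D$ only if $\phi z/s_D^2$ is a section of $E_0$, and this requires $\phi z\in\CC z$ at each point of $D$. Every direction $z$ occurs on $D$, so $\phi$ is scalar.
\end{proof}

\subsection{Invariant forms}

On $X^\circ=X\setminus(D\cup\Sigma)$ set
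\[
t=\log\frac{|z|^2}{|w|^2},\qquad \omega_1=dd^c\log|z|^2,\qquad\omega_2=dd^c\log|w|^2,\qquad\alpha=dt\wedge d^ct,
\]
and let $\varpi=dd^ct=\omega_1-\omega_2$. Thus $t\to-\infty$ at $\Sigma$ and $t\to+\infty$ at $D$. We have $\omega_1^3=\omega_2^2=\alpha^2=0$, and $\int_X\varphi(t)\,\alpha\omega_1^2\omega_2=\int_{\mathbb R}\varphi\,dt$ for a function $\varphi$. A prime denotes $d/dt$.

The group $K$ is transitive on the level sets of $t$. Its stabiliser contains a copy of $\mathrm U(2)\times\mathrm U(1)$ that fixes $\partial t$ and acts in the standard way on the remaining directions. So an invariant form with components of type $(j,j)$ can be written as
\[
\Phi=\Phi_t+\alpha\Psi_t,
\]
where $\Phi_t$ and $\Psi_t$ are polynomials in $\omega_1,\omega_2$ with coefficients depending on $t$. It is closed precisely when $\partial_t\Phi_t=\varpi\Psi_t$.

The form $\omega_2$ is smooth on $X$, and is the curvature of an invariant metric on $\OO(0,1)$. Hence a solution of \eqref{aHE} on $E_\ell$ amounts to a metric on $E_0$ whose curvature $\Theta$ satisfies
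\begin{equation}\label{eqPhi}
\left[e^\Theta\Phi\right]^{(4,4)}=0,\qquad\text{where}\quad\Phi=e^{k\omega+\ell\omega_2}\,\Todd-\kappa_k\omega^4.
\end{equation}
Let $\langle\cdot\rangle$ denote the coefficient of $\omega_1^2\omega_2$. For this $\Phi$ define
\begin{equation}\label{defG}
G(t,x,q)=\int_{-\infty}^t\langle e^{-q\omega_2}\Psi_s\rangle\,ds+\int_0^x\langle e^{s\varpi-q\omega_2}\Phi_t\rangle\,ds,\qquad J=G_x-G_q,
\end{equation}
where subscripts on $G$ and $J$ denote partial derivatives. Since $\Phi$ is smooth on $X$, the function $G$ has limits as $t\to\pm\infty$, and $G(-\infty,0,q)=0$. Writing $A=x\varpi-q\omega_2$, and using that $\Phi$ is closed,
\begin{equation}\label{derG}
G_x=\langle e^A\Phi_t\rangle,\qquad G_t=\langle e^A\Psi_t\rangle,\qquad J_x=\langle\omega_1e^A\Phi_t\rangle.
\end{equation}
The class $c_1(F_0)$ is represented by $x'\alpha+x\varpi-\omega_2$ with $x=e^t/(1+e^t)$. So Riemann-Roch and \eqref{derG} give
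\begin{equation}\label{RR}
-\delta_\ell(k)=\int_Xe^{c_1(F_0)}\Phi=\int_{\mathbb R}\frac{d}{dt}G(t,x(t),1)\,dt=G(+\infty,1,1).
\end{equation}

\subsection{Invariant metrics}

Let $\pi_1$ be the Euclidean orthogonal projection of $\CC^3$ onto $\CC z$, and let $\pi_2=\Id-\pi_1$. Over $X^\circ$ an invariant metric on $E_0$ has the form
\[
H=e^{-u_1(t)}\pi_1+e^{-u_2(t)}\pi_2 .
\]
We put
\[
b=e^{u_2-u_1},\qquad q=1-b,\qquad p=u_1'-u_2',\qquad\text{so that}\quad q'=-b'=pb.
\]
The function $b$ measures the size of the extension.

Along $\Sigma$ the metric is smooth and, by $\mathrm U(3)$-invariance, scalar. On the disc $z=(1,0,0)$, $w=(v,0)$, which is transverse to $D$, we have $t=-\log|v|^2$, and the functions $e^{2t-u_1}$ and $e^{-u_2}$ are smooth and positive at $v=0$. Hence
\begin{equation}\label{bdry}
(u_1',u_2',b)\to(0,0,1)\ \text{ as }t\to-\infty,\qquad(u_1',u_2',b)\to(2,0,0)\ \text{ as }t\to+\infty.
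\end{equation}

At a point of $X^\circ$ choose $(1,0)$-covectors $\theta_j$ with $\alpha=\i\theta_0\bar\theta_0$ and $\omega_1=\i(\theta_1\bar\theta_1+\theta_2\bar\theta_2)$. In a suitable unitary frame adapted to $\pi_1$ and $\pi_2$,
\begin{equation}\label{curv}
\Theta=\begin{pmatrix}\Theta_1&N^*\\ N&\Theta_2\Id+q\Gamma\end{pmatrix},
\end{equation}
where, for $j,l\in\{1,2\}$,
\begin{gather*}
\Theta_1=u_1''\alpha+u_1'\varpi-q\omega_1,\qquad\Theta_2=u_2''\alpha+u_2'\varpi,\\
\Gamma_{jl}=\i\theta_j\bar\theta_l,\qquad N_j=p\sqrt b\,\i\theta_j\bar\theta_0 .
\end{gather*}
To see this, start from the flat metric $u_1=u_2=0$. There the subbundle $\CC z$ and its quotient have curvatures $-\omega_1$ and $\Gamma$. These are cancelled by the terms quadratic in the extension form $\gamma$, which takes values in homomorphisms from the quotient to the subbundle, and $\gamma$ is covariantly closed. Passing to $H$ adds $dd^cu_i$ to the two curvatures and multiplies the quadratic terms by $b$. It also changes the covariant derivative of $\gamma$ to $-p\,\partial t\wedge\gamma$, and multiplies the norm of $\gamma$ by $\sqrt b$. This gives \eqref{curv}.

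\begin{proposition}\label{ode}
Let $H$ be an invariant $Z$-positive solution of \eqref{eqPhi}. Set
\[
x_1=u_1'-q,\qquad x_2=u_2'-q,\qquad x_3=u_2',\qquad\sigma=-G(t,x_1,q),
\]
so that $x_1-x_2=p$ and $x_3-x_2=q$. Then $\sigma(-\infty)=0$, $\sigma(+\infty)=\delta_\ell(k)$ and
\begin{gather}
\sigma'=b\int_{x_2}^{x_1}J(t,x,q)\,dx,\label{ode1}\\
3G(t,x_3,0)-G(t,x_2,q)=\sigma.\label{ode2}
\end{gather}
Moreover
\begin{equation}\label{pos}
G_x(t,x_1,q)>0\qquad\text{and}\qquad3G_x(t,x_3,0)-G_x(t,x_2,q)>0.
\end{equation}
\end{proposition}
\begin{proof}
The limits of $\sigma$ come from \eqref{RR} and \eqref{bdry}. Directly from the definitions,
\[
N^*N=-p^2b\,\alpha\omega_1,\qquad\Gamma N=-\omega_1N,\qquad\Gamma^2=-\omega_1\Gamma,\qquad\Tr\,\Gamma=\omega_1,
\]
and so $\Tr\,e^{q\Gamma}=3-e^{-q\omega_1}$. Also $\alpha N=\alpha N^*=0$, and any product containing $N$ twice or $N^*$ twice vanishes. Put $A_s=(x_2+sp)\varpi-q\omega_2$. Modulo $\alpha$ we have $\Theta_1=A_1$ and $\Theta_2-q\omega_1=A_0$. Thus Duhamel's expansion of $e^\Theta$ in the off-diagonal terms stops at second order, and gives
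\begin{align}
\Tr(\pi_1e^\Theta)&=e^{\Theta_1}-p^2b\,\alpha\omega_1\int_0^1s\,e^{A_s}ds,\label{block1}\\
\Tr(\pi_2e^\Theta)&=3e^{\Theta_2}-e^{\Theta_2-q\omega_1}-p^2b\,\alpha\omega_1\int_0^1(1-s)\,e^{A_s}ds.\label{block2}
\end{align}
We multiply these by $\Phi$ and take the coefficient of $\alpha\omega_1^2\omega_2$, using \eqref{derG}. Write $I=\int_{x_2}^{x_1}J(t,x,q)\,dx$. Integration by parts gives
\begin{align*}
p^2\int_0^1s\,J_x(t,x_2+sp,q)\,ds&=pJ(t,x_1,q)-I,\\
p^2\int_0^1(1-s)\,J_x(t,x_2+sp,q)\,ds&=I-pJ(t,x_2,q).
\end{align*}
Since $q'=pb$, for $i=1,2$ we also have
\[
\frac{d}{dt}G(t,x_i,q)=\left(G_t+u_i''G_x-pb\,J\right)(t,x_i,q).
\]
So the two diagonal blocks of \eqref{eqPhi} read
\[
\frac{d}{dt}G(t,x_1,q)+bI=0,\qquad\frac{d}{dt}\big(3G(t,x_3,0)-G(t,x_2,q)\big)-bI=0.
\]
The first is \eqref{ode1}. The second gives \eqref{ode2}, as both sides of \eqref{ode2} vanish at $t=-\infty$.

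Finally take $\zeta=\theta_0\pi_i$ in \eqref{Zpos}. The factor $\alpha$ annihilates $N$ and $N^*$, and what remains for $i=1,2$ is \eqref{pos}.
\end{proof}

\section{Computation of the obstruction}

Fix $\omega$, $\Todd$ and $\ell$. Throughout this section $k$ is large and $H$ is a $Z$-positive solution on $E_\ell$. By Lemmas \ref{symmetry} and \ref{simple} it is invariant, so Proposition \ref{ode} applies. The positive constants $c,C$ and those implied by $O(\cdot)$ may change from line to line, but are independent of $k$, $t$ and $H$.

\subsection{Expansion of $G$}

As $\omega$ is closed and invariant, and lies in $c_1(L)$, it has the form
\[
\omega=\tau'\alpha+\tau\varpi+2\omega_2=\tau'\alpha+\tau\omega_1+(2-\tau)\omega_2,
\]
where $\tau(t)$ increases from $0$ to $1$. Smoothness and positivity along $\Sigma$ imply that $\tau$ is comparable to $e^t$ on $\{\tau\le1/2\}$. A fixed invariant form on $X$ is bounded with respect to $\omega$, so its coefficient of $\omega_1^i\omega_2^j$ is $O(\tau^i)$ and its coefficient of $\alpha\omega_1^i\omega_2^j$ is $O(\tau'\tau^i)$. In particular
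\[
\Omega:=k\omega+\ell\omega_2+\Todd_1=\xi'\alpha+\xi\varpi+m\omega_2,
\]
where $m=2k+O(1)$ is a constant and
\[
\xi=k\tau\,(1+O(k^{-1})),\qquad\xi'=k\tau'\,(1+O(k^{-1})).
\]
Thus $\xi$ increases from $0$ to $k+O(1)$. We have $\kappa_k=k^4/24+O(k^3)$ and
\begin{equation}\label{PhiR}
\Phi=e^\Omega(1+R)-\kappa_k\omega^4,
\end{equation}
where $R=e^{-\Todd_1}\Todd-1$ is a fixed closed form whose components have degree at least four.

\begin{lemma}\label{expansion}
Put $y=x+\xi$ and $g(y)=my^3/6-y^4/8$. For $0\le q\le1$ and all real $x$,
\begin{align}
G&=g(y)-g(\xi)+O(|y|^3+\xi^3),\label{G0}\\
G_x&=\tfrac12y^2(m-q-y)+O(\tau|y|+k\tau^2),\label{G1}\\
J&=\tfrac16y^2(3m-3q-2y)+O(\tau|y|+k\tau^2).\label{G2}
\end{align}
In particular $G_x>0$ implies $y\le m+1$. Furthermore, for $y\le m+2$ with $y\neq\xi$,
\begin{equation}\label{coercive}
\frac{g(y)-g(\xi)}{y-\xi}\ge c\,(k+|y|)(y^2+\xi^2).
\end{equation}
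\end{lemma}
\begin{proof}
The function $G$ is linear in $\Phi$, and is determined by $G_t$, $G_x$ and the condition $G(-\infty,0,q)=0$. We take the terms of \eqref{PhiR} in turn.

Since $\langle e^{y\varpi+(m-q)\omega_2}\rangle=y^2(m-q-y)/2$, the term $e^\Omega$ contributes $g(y)-qy^3/6$. The term $-\kappa_k\omega^4$ contributes
\[
-24\kappa_k(\tau^3/3-\tau^4/8)=-g(\xi)+O(\xi^3),
\]
which is independent of $x$ and $q$. Writing $R=R_t+\alpha S_t$, the term $e^\Omega R$ contributes
\[
\int_{-\infty}^t\langle e^{(m-q)\omega_2}S_s\rangle\,ds+\int_0^y\langle e^{s\omega_1+(m-q-s)\omega_2}R_t\rangle\,ds.
\]
The first integral is $O(k\tau^3)$, with $q$-derivative $O(\tau^3)$. The integrand in the second is $O(\tau|s|+k\tau^2)$, with $q$-derivative $O(\tau^2)$. This proves \eqref{G0}--\eqref{G2}. If $y>m+1$ then the first term in \eqref{G1} is at most $-y^2/2$, so $G_x<0$.

The left hand side of \eqref{coercive} is the mean of $s^2(m-s)/2$ for $s$ between $\xi$ and $y$. If $y\le3k/2$ then $m-s\ge c(k+|s|)$ on this interval, and \eqref{coercive} follows. If $3k/2\le y\le m+2$ then $g(y)\ge g(3k/2)-Ck^2$, so $g(y)-g(\xi)\ge ck^4$, which again suffices.
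\end{proof}

\subsection{A priori estimates}

Write $y_i=x_i+\xi$, so that $y_1-y_2=p$ and $y_3-y_2=q$. Adding the definition of $\sigma$ to \eqref{ode2} gives
\begin{equation}\label{trace}
G(t,x_1,q)-G(t,x_2,q)+3G(t,x_3,0)=0.
\end{equation}
The first estimate is a maximum principle for $b$.

\begin{lemma}\label{monotone}
We have $0\le q<1$ and $p\ge0$ everywhere.
\end{lemma}
\begin{proof}
We claim that at any point where $p=0$, the numbers $p'$ and $q$ have the same sign.

At such a point $x_1=x_2$. So \eqref{trace} gives $G(t,x_3,0)=0$, and \eqref{pos} gives $G_x(t,x_3,0)>0$. By Lemma \ref{expansion} we have $y_3\le m+1$, and then \eqref{G0} and \eqref{coercive} yield $|y_3-\xi|\le C(|y_3|+\xi)/k$. Thus $y_3=\xi(1+O(k^{-1}))$, and
\[
\beta:=m-y_3=k(2-\tau)(1+O(k^{-1})).
\]
For real $a$ and $\lambda$ define
\[
f(a,\lambda)=\frac{\left[\exp(a\xi'\alpha+\lambda\xi\omega_1+\beta\omega_2)(1+R)-\kappa_k\omega^4\right]^{(4,4)}}{\frac12\xi'\xi^2\beta\,\alpha\omega_1^2\omega_2}.
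\]
Since $\xi'\alpha+\xi\omega_1+\beta\omega_2=k\omega+O(1)$, we have
\begin{equation}\label{fform}
f(a,\lambda)=a\lambda^2-1+\varepsilon(a,\lambda),
\end{equation}
where $\varepsilon$ is a polynomial of degree at most one in $a$ and two in $\lambda$, with coefficients $O(k^{-1})$. In particular $f_a$ depends only on $\lambda$.

Put $a_i=1+u_i''/\xi'$ for $i=1,2$, and $\lambda_i=y_i/\xi$ for $i=1,3$. Inside the exponential, the forms $\Omega+\Theta_1$, $\Omega+\Theta_2$ and $\Omega+\Theta_2-q\omega_1$ correspond to the pairs $(a_1,\lambda_1)$, $(a_2,\lambda_3)$ and $(a_2,\lambda_1)$ respectively. So by \eqref{block1} and \eqref{block2} the equation at our point gives
\begin{equation}\label{feq}
f(a_1,\lambda_1)=0,\qquad3f(a_2,\lambda_3)=f(a_2,\lambda_1).
\end{equation}
The inequalities \eqref{pos} say that $0<f_a(\lambda_1)<3f_a(\lambda_3)$. As $N=0$ here, taking $\zeta=\theta_j\pi_1$ in \eqref{Zpos} and summing over $j=1,2$ shows also that $f_\lambda(a_1,\lambda_1)>0$.

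Now $\lambda_3=1+O(k^{-1})$, so \eqref{fform} gives $0<f_a(\lambda_1)<4$ and $|\lambda_1|\le2$. The first equation in \eqref{feq} then gives $a_1\ge1/5$. Hence $f(a_1,\cdot)$ is a convex quadratic whose minimum is at a point of size $O(k^{-1})$. Both $\lambda_3$ and $\lambda_1$ lie to the right of this point, the latter because $f_\lambda(a_1,\lambda_1)>0$. So $f(a_1,\lambda_3)$ has the sign of $\lambda_3-\lambda_1=q/\xi$. On the other hand $f$ is affine in $a$, so \eqref{feq} gives
\[
3f(a_1,\lambda_3)=(a_1-a_2)\big(3f_a(\lambda_3)-f_a(\lambda_1)\big).
\]
As $a_1-a_2=p'/\xi'$, the claim follows.

At a critical point of $b$ we have $b''=-p'b$. By the claim, $b$ has no local maximum where $b>1$ and no local minimum where $b<1$. Since $b(-\infty)=1$ and $b(+\infty)=0$, it follows first that $b\le1$, and then that $b$ is non-increasing.
\end{proof}

\begin{lemma}\label{bounded}
We have $\sigma\ge-Ck$ and $|y_i-\xi|\le C$ for $i=1,2,3$. In particular $p\le C$.
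\end{lemma}
\begin{proof}
By \eqref{pos} and Lemmas \ref{expansion} and \ref{monotone}, we have $y_2\le y_1\le m+1$ and $y_3\le m+2$. For $y\le m+1$ the expansion \eqref{G2} gives
\[
J\ge ky^2/6-C(|y|+k)\ge-Ck.
\]
So \eqref{ode1} implies $\sigma'\ge-Ck\,pb=-Ck\,q'$. Integrating from $-\infty$ gives $\sigma\ge-Ck$.

Suppose that $y_1\ge\xi+1$. As $G(t,x_1,q)=-\sigma\le Ck$, we see from \eqref{G0} that
\[
g(y_1)-g(\xi)\le C(k+|y_1|)(y_1^2+\xi^2).
\]
Then \eqref{coercive} gives $y_1\le\xi+C$.

Suppose next that $y_3\le\xi-1$. As $|y_3-y_2|\le1$, we see from \eqref{ode2} and \eqref{G0} that
\[
2\big(g(y_3)-g(\xi)\big)=\sigma+O\big((k+|y_3|)(y_3^2+\xi^2)\big).
\]
Then \eqref{coercive} and $\sigma\ge-Ck$ give $y_3\ge\xi-C$. The lemma follows since $y_3-1\le y_2\le y_1$.
\end{proof}

The next lemma says that the solution cannot split at distances much below $k^{-1/2}$ from $\Sigma$. It is here that the codimension of $\Sigma$ matters, through the fact that $y\mapsto y^3$ is increasing.

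\begin{lemma}\label{minimal}
We have $b>1/2$ wherever $\xi\le1/10$.
\end{lemma}
\begin{proof}
By Lemma \ref{bounded} there is a constant $\xi_1>1$, independent of $k$, such that $y_3\ge1$ when $\xi=\xi_1$. In the region $\xi\le\xi_1$ the $y_i$ are bounded, and for bounded $y$ Lemma \ref{expansion} gives
\[
G=\tfrac m6(y^3-\xi^3)+O(1),\qquad G_x=\tfrac m2y^2+O(1).
\]
So there \eqref{trace} and the second inequality in \eqref{pos} become
\begin{equation}\label{local}
y_1^3-y_2^3+3(y_3^3-\xi^3)=O(k^{-1}),\qquad(y_3-q)^2\le3y_3^2+O(k^{-1}).
\end{equation}
As $y_1\ge y_2$, the first of these shows that $y_3<1/8$ when $\xi=1/10$. Hence $y_3=1/8$ at some point with $1/10<\xi<\xi_1$. At that point the second gives $q\le(1+\sqrt3)/8+O(k^{-1})<1/2$. Since $q$ is non-decreasing, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
We first bound the rate at which $b$ decays. Choose a large constant $\xi_2$. For $\xi\ge\xi_2$, $|y-\xi|\le C$ and $0\le q\le1$, Lemma \ref{expansion} gives
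\begin{equation}\label{outer}
G_x=\tfrac12\xi^2(m-\xi)\big(1+O(\xi^{-1})\big),\qquad J=\tfrac16\xi^2(3m-2\xi)\big(1+O(\xi^{-1})\big),
\end{equation}
and both are at least $ck\xi^2$. From \eqref{ode2} and the definition of $\sigma$,
\[
2\big(G(t,x_1,q)-G(t,x_2,q)\big)=3\big(G(t,x_3,0)-G(t,x_2,q)\big)-3\sigma.
\]
This is to say
\[
2\int_{x_2}^{x_1}G_x(t,x,q)\,dx=3\int_0^qJ(t,x_3-s,s)\,ds-3\sigma.
\]
Using \eqref{outer}, together with $q\le1$ and Lemma \ref{bounded}, we deduce that
\begin{equation}\label{rate}
p\le\frac32+C\left(\frac1\xi+\frac\xi k\right)
\end{equation}
for $\xi\ge\xi_2$. As $p\le C$, this holds for all $\xi$ after increasing the constant.

Define $t_0$ and $t_1$ by $\xi(t_0)=1/10$ and $\tau(t_1)=1/2$. On $[t_0,t_1]$ the function $\xi$ is comparable to $ke^t$. Hence $t_1-t_0\le\log k+C$, and the integral of $1/\xi+\xi/k$ over this interval is bounded. Now integrate $(\log b)'=-p$, using \eqref{rate} and Lemma \ref{minimal}, to get
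\[
b(t_1)\ge c\,k^{-3/2}.
\]
For $t\ge t_1$ we have $J\ge ck^3$ on $[x_2,x_1]$ by \eqref{outer}. So \eqref{ode1} gives $\sigma'\ge ck^3pb=-ck^3b'$ there. As $b(+\infty)=0$,
\[
\delta_\ell(k)=\sigma(+\infty)\ge\sigma(t_1)+ck^3\,b(t_1)\ge ck^{3/2}-Ck,
\]
which proves the theorem.
\end{proof}

\begin{remark}
The exponent $3/2$ in \eqref{rate} is the difference between the slopes of $T_{\PP^2}(-1)$ and $\OO_{\PP^2}(-1)$. These are the bundles that $E_0/F_0$ and $F_0$ induce on the projectivised normal space to $\Sigma$.
\end{remark}

\section{Examples}

It remains to choose the twist $\ell$, which we do following the idea of \cite[Section 5]{KR}. For $i,j\ge0$ the space of sections of $\OO(i,j)$ is a sum, over $0\le r\le i$, of the polynomials of bidegree $(i-r,j+r)$ in $(z,w)$. Counting these for large $i$ and $j$ gives
\[
P(i,j):=\chi(\OO(i,j))=(j+1)\binom{i+3}{3}+\binom{i+3}{4}.
\]
From \eqref{defE},
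\begin{align}
3\delta_\ell(k)&=3P(k,k+\ell)-P(k-1,k+\ell)-2P(k+1,k+\ell-2)\nonumber\\
&=\tfrac12(k+2)\big(k^2+7k+14-(k+\ell+1)(k+5)\big)\nonumber\\
&=\tfrac12(k+2)\big((1-\ell)k+9-5\ell\big).\label{delta}
\end{align}
There is no term in $k^3$, so $F_\ell$ and $E_\ell$ have the same slope for every $\ell$. For $\ell=1$ the term in $k^2$ vanishes as well, and
\[
\delta_1(k)=\tfrac23(k+2).
\]

\begin{proposition}\label{stable}
The bundle $E_\ell$ is Gieseker stable if and only if $\ell\le1$.
\end{proposition}
\begin{proof}
By \eqref{delta}, $\delta_\ell(k)$ is eventually positive if $\ell\le1$ and eventually negative otherwise. So the condition is necessary.

Suppose that $\ell\le1$. The group $\mathrm{GL}_3\times\mathrm{GL}_2$ is transitive on $X^\circ$. An invariant saturated subsheaf of $E_\ell$ is therefore determined by a subspace of a single fibre, and this subspace is preserved by all matrices in $\mathrm{GL}_3$ that fix $z$. The only such subspaces are $0$, $\CC z$ and $\CC^3$. So $F_\ell$ is the only non-zero proper invariant saturated subsheaf, and its normalised Hilbert polynomial is strictly smaller than that of $E_\ell$.

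A maximal destabilising subsheaf would be invariant by uniqueness, so $E_\ell$ is Gieseker semistable. Its socle is invariant for the same reason, and so is all of $E_\ell$. Thus $E_\ell$ is a direct sum of stable sheaves, and by Lemma \ref{simple} there is only one summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bundle $E_1$ is Gieseker stable by Proposition \ref{stable}. For large $k$ we have $\delta_1(k)=\frac23(k+2)<ck^{3/2}$, so Theorem \ref{thm:obstruction} rules out a $Z$-positive solution.
\end{proof}

\begin{remark}
The Jordan-H\"older filtration of $E_1$ for Mumford stability is $F_1\subset E_1$, so the hypothesis of \cite{L,DMS} does fail. Indeed $Q=E_1/F_1$ is reflexive and Mumford semistable, and we claim it is stable. If $Q$ had exactly one saturated rank one subsheaf of the same slope, this would give an invariant saturated subsheaf of $E_1$ of rank two, and there is none. If it had two, their direct sum would map to $Q$ isomorphically in codimension one, and hence everywhere. This is impossible as $Q$ is not locally free along $\Sigma$.
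\end{remark}

To obtain examples of higher dimension, let $Y$ be a polarised abelian variety with its flat K\"ahler form. Give $X\times Y$ the product polarisation and the product K\"ahler form, and pull back $E_1$. The resulting bundle is simple. It is Gieseker stable by the proof of Proposition \ref{stable}, applied to the group $\mathrm{GL}_3\times\mathrm{GL}_2\times Y$, since the Hilbert polynomials of $E_1$ and $F_1$ are multiplied by the same positive factor. The harmonic Todd form of $X\times Y$ is pulled back from $X$. By Lemma \ref{symmetry}, a $Z$-positive solution of \eqref{aHE} on $X\times Y$ is translation invariant, and so is also pulled back from $X$. It is then a $Z$-positive solution on $X$, contrary to Theorem \ref{thm:main} if $k$ is large. We conclude:

\begin{corollary}\label{cor}
For every $n\ge4$ there is a polarised manifold of dimension $n$, with a K\"ahler form in the class of the polarisation, and a Gieseker stable bundle of rank $3$ on it, such that for all large $k$ Leung's equation with the harmonic Todd form has no $Z$-positive solution.
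\end{corollary}

\end{document}
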